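\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\plc}{\mathbb{C}\mathbb{P}^2}
\newcommand{\drc}{\mathbb{C}\mathbb{P}^1}
\newcommand{\plr}{\mathbb{R}\mathbb{P}^2}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cerc}{\mathbb{S}^1}
\newcommand{\TetCS}{\Theta_{\mathrm{CS}}}

\title[Symmetric constructions of monotone Lagrangian surfaces]{Symmetric constructions of monotone Lagrangian surfaces in~$\plc$ and~$\drc\times\drc$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Abreu and Gadbled that the non-orientable surfaces of Euler characteristic~$-4$ and~$-8$ embed as monotone Lagrangians in~$\plc$ and~$\drc\times\drc$ respectively. The surfaces are obtained by surgeries that respect a finite symmetry group, and their monotonicity follows by averaging, without computing the area or the Maslov index of any disc. We also prove their description of the Chekanov--Schlenk torus by surgery.
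\end{abstract}

\maketitle

\section{Introduction}

Take the real projective plane in~$\plc$ and move it by a diagonal unitary matrix. For a generic matrix, the two copies meet only at the three coordinate points. If exactly two of the eigenvalues agree up to sign, they meet at one point and along a circle. In both cases Lagrangian surgery removes the intersections and leaves an embedded Lagrangian surface.

It is less clear when such a surface is monotone. We call a Lagrangian submanifold~$L$ of~$(M,\omega)$ \emph{monotone} if, for some~$\kappa>0$,
$$\int_u\omega=\kappa\,\mu_L(u)\qquad\text{for all } u\in H_2(M,L;\zz),$$
with~$\mu_L$ the Maslov index. Surgery at several places creates new loops, and the areas of the discs they bound depend on the sizes of the handles.

Abreu and Gadbled studied this question in~\cite{AG} and obtained two theorems. The first concerns the exotic monotone torus of~\cite{CS}.

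\begin{thmintro}[Abreu--Gadbled]
\label{thm:torus}
Two copies of~$\plr$ in~$\plc$ can be joined, by one Lagrangian surgery at a point and one along an isotropic circle, into a Lagrangian torus Hamiltonian isotopic to the Chekanov--Schlenk torus.
\end{thmintro}

The second is the outcome of their main construction. Write~$K$ for the Klein bottle and~$\Sigma_g$ for the closed orientable surface of genus~$g$.

\begin{thmintro}[Abreu--Gadbled]
\label{thm:main}
The surface~$K\#\Sigma_2$ embeds in~$\plc$, and the surface~$K\#\Sigma_4$ embeds in~$\drc\times\drc$, as a monotone Lagrangian submanifold.
\end{thmintro}

The proof of Theorem~\ref{thm:main} in~\cite{AG} specifies a handle at each intersection point, with a smoothing that cuts off equal areas in the two coordinate directions. It then finds generators of~$H_2(M,L)$, computes their areas, and computes their Maslov indices by following tangent planes through the handles. The two ambient manifolds need separate computations.

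Our purpose is to replace all of this by one observation. We start from pairs of Lagrangians already considered in~\cite{AG}. Each pair has a finite group of symmetries, $\zz/3$ in~$\plc$ and~$(\zz/2)^2$ in~$\drc\times\drc$, which acts simply transitively on the intersection points. We insert \emph{any} small handle at one point and use its translates at the others. The failure of monotonicity is then an invariant linear form on~$H_1(L)$. It must vanish, because the sum of the translates of a loop is homologous to a cycle that avoids the handles.

The ingredients of this argument are known. The surgery at a point is due to Polterovich~\cite{Pol}. The linear form is, up to a constant, the mean curvature class of~$L$ (see Cieliebak and Goldstein~\cite{CG}), although we need no metric. Keating has used handles of equal size to obtain exact tori~\cite{Kea1}, and surgery to obtain monotone Lagrangians with finite symmetries~\cite[Section~3.7]{Kea2}. What we have not found in the literature is the derivation of Theorem~\ref{thm:main} from symmetry.

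Theorem~\ref{thm:torus} is independent of Theorem~\ref{thm:main}, and we claim no new idea for it. We prove it with the circle action used in~\cite{CS,Gad,AG}, drawing the two projective planes and the torus as curves on a sphere, as Dimitroglou Rizell and Evans do in~\cite[Section~3]{DRE}. Two explicit Darboux charts then identify the surgeries.

Section~\ref{sec:models} fixes the models for the two surgeries. Theorem~\ref{thm:main} is proved in Section~\ref{sec:point}, and Theorem~\ref{thm:torus} in Section~\ref{sec:circle}.

\section{The two local models}
\label{sec:models}

We give~$\cc^n$ the form~$\omega_0=d\lambda$, where $\lambda=\frac12\operatorname{Im}\sum\bar z_j\,dz_j$. For $\theta\in\cerc=\rr/2\pi\zz$ we put $e(\theta)=(\cos\theta,\sin\theta)$.

Let~$Q\subset\cc$ be a closed sector with vertex~$0$ and angle in~$(0,\pi)$, and let~$d_0,d_1$ be the real lines spanned by its sides. A \emph{rounding} of~$Q$ is a smooth curve $c\subset Q\setminus\{0\}$, diffeomorphic to~$\rr$ and properly embedded in~$\cc$, which agrees with~$\partial Q$ outside a disc centred at~$0$. By dilating~$c$ we can make this disc as small as we wish. The curves~$c$ and~$-c$ are disjoint.

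\subsection{The surgery at a point}
\label{sec:modelpoint}

The map
\begin{equation}
\label{eq:spin}
\cerc\times\cc\longrightarrow\cc^2,\qquad(\theta,z)\longmapsto z\,e(\theta)
\end{equation}
pulls~$\lambda$ back to the form~$\lambda$ of~$\cc$, since $e\cdot e=1$ and $e\cdot e'=0$. On~$\{z\neq0\}$ it is an immersion that identifies only~$(\theta,z)$ with~$(\theta+\pi,-z)$. The \emph{handle}
$$h_c=\{z\,e(\theta)\mid z\in c,\ \theta\in\cerc\}$$
is therefore an embedded Lagrangian cylinder. Outside a small ball it is the union of the planes~$d_0\rr^2$ and~$d_1\rr^2$.

Near a transverse intersection point, two Lagrangian surfaces are given by such a pair of planes in a suitable Darboux chart; one can always take~$\rr^2$ and~$i\rr^2$. The surgery of~\cite{Pol} replaces their union by~$h_c$ in this chart. It removes a disc from each surface and joins the two boundary circles by a cylinder, so it lowers the total Euler characteristic by~$2$.

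\subsection{The surgery along a circle}
\label{sec:modelcircle}

This model is needed only in Section~\ref{sec:circle}. Let
$$W=(\rr\times\rr\times\cc)\,/\,(\theta,p,w)\sim(\theta+\pi,p,-w),$$
with the form $dp\wedge d\theta+\omega_0$. The Lagrangian M\"obius bands $\{p=0,\ w\in d_j\}$, $j=0,1$, meet cleanly along the core circle $\{p=0,\ w=0\}$. The surgery replaces their union by the embedded Lagrangian
$$\{p=0,\ w\in c\cup(-c)\}.$$
This is the bundle surgery of~\cite[Section~2.3]{AG} in the case of non-orientable line bundles. Surgery along general clean intersections is treated in~\cite{MW}.

\section{Construction of monotone surfaces by symmetric surgeries at points}
\label{sec:point}

In this section, $(M,\omega)$ is a simply connected symplectic $4$-manifold with $[\omega]=c_1(M)$. This holds for~$\plc$ when a line has area~$3$, and for~$\drc\times\drc$ when each factor has area~$2$. Homology has integer coefficients.

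\subsection{Monotonicity from symmetry}

Let~$L\subset M$ be a Lagrangian surface. On classes coming from~$H_2(M)$ we have $\mu_L=2c_1=2[\omega]$. By the exact sequence
$$H_2(M)\longrightarrow H_2(M,L)\stackrel{\partial}{\longrightarrow}H_1(L)\longrightarrow0,$$
there is a unique homomorphism $\delta_L\colon H_1(L)\to\rr$ such that
$$\delta_L(\partial u)=\int_u\omega-\tfrac12\,\mu_L(u)\qquad\text{for all }u\in H_2(M,L).$$
If~$\delta_L=0$, then~$L$ is monotone.

The value of~$\delta_L$ on a loop can be found from any disc in~$M$ that the loop bounds. The Maslov index of that disc involves~$L$ only through its tangent planes along the loop, and symplectomorphisms preserve both area and Maslov index. Hence:
\begin{itemize}
\item[(a)] if~$L$ and~$L'$ coincide near a loop~$\ell\subset L$, then $\delta_L(\ell)=\delta_{L'}(\ell)$;
\item[(b)] if a symplectomorphism~$g$ of~$M$ preserves~$L$, then $\delta_L\circ g_*=\delta_L$.
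\end{itemize}

\begin{lem}
\label{lem:average}
Let~$L_0,L_1\subset M$ be transverse, closed, connected Lagrangian surfaces with $\delta_{L_0}=0$ and $\delta_{L_1}=0$. Suppose that a finite group~$G$ of symplectomorphisms of~$M$ preserves each of them, and that~$L_0\cap L_1$ is a single free orbit of~$G$. Then surgery at the points of~$L_0\cap L_1$ can be done so as to give a closed, connected, embedded, monotone Lagrangian surface~$L$, with
$$\chi(L)=\chi(L_0)+\chi(L_1)-2|G|.$$
\end{lem}

\begin{proof}
Around one intersection point, choose a Darboux ball~$B$ as in Section~\ref{sec:modelpoint}, so small that its translates under~$G$ have disjoint closures. Insert a handle~$h$ in~$B$, and the handle~$gh$ in~$gB$ for each~$g\in G$. The resulting Lagrangian~$L$ is embedded, connected and $G$-invariant, and it has the stated Euler characteristic.

The complement of the handles is $A=A_0\sqcup A_1$, where~$A_j$ is~$L_j$ with~$|G|$ open discs removed. Each~$A_j$ is connected and $G$-invariant. By~(a), $\delta_L$ vanishes on the image of the first map in the exact sequence
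$$H_1(A)\longrightarrow H_1(L)\longrightarrow H_1(L,A)\longrightarrow H_0(A).$$
Let~$\eta$ be an arc crossing~$h$ from~$A_0$ to~$A_1$. By excision, the arcs~$g\eta$, $g\in G$, form a basis of~$H_1(L,A)$. All of them have the same image $[A_1]-[A_0]$ in $H_0(A)\cong\zz^2$.

Now take~$\ell\in H_1(L)$, with image $\sum_g n_g\,g\eta$ in~$H_1(L,A)$. Exactness gives $\sum_g n_g=0$: a closed curve passes from~$A_0$ to~$A_1$ as often as it passes back. The image of $\sum_{k\in G}k_*\ell$ in~$H_1(L,A)$ is therefore
$$\sum_{g\in G}n_g\sum_{k\in G}kg\eta=\Big(\sum_{g\in G}n_g\Big)\sum_{k\in G}k\eta=0.$$
So $\sum_k k_*\ell$ comes from~$H_1(A)$, and by~(b)
$$|G|\,\delta_L(\ell)=\delta_L\Big(\sum_{k\in G}k_*\ell\Big)=0.$$
Thus~$\delta_L=0$.
\end{proof}

\subsection{The surface~$K\#\Sigma_2$ in~$\plc$}

Put $\xi=e^{-2\pi i/3}$ and consider the two Lagrangian projective planes
$$L_0=\{[x_0:x_1:x_2]\mid x_j\in\rr\},\qquad L_1=\{[x_0:\xi x_1:\xi^2x_2]\mid x_j\in\rr\}.$$

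\begin{thm}
\label{thm:cp2}
Surgery on~$L_0\cup L_1$ yields a monotone Lagrangian~$K\#\Sigma_2$ in~$\plc$.
\end{thm}

\begin{proof}
The ratio of two distinct non-zero homogeneous coordinates is real on~$L_0$ and non-real on~$L_1$. So~$L_0\cap L_1$ consists of the three coordinate points. They form a free orbit of the group~$G\cong\zz/3$ generated by the unitary map
$$[z_0:z_1:z_2]\longmapsto[z_1:z_2:z_0].$$
This map preserves~$L_0$, and it preserves~$L_1$ because
$$[\xi x_1:\xi^2x_2:x_0]=[x_1:\xi x_2:\xi^2x_0].$$
In the affine chart at~$[1:0:0]$ the two Lagrangians are~$\rr^2$ and $\xi\rr\times\xi^2\rr$. They are thus transverse at this point, and by symmetry at the other two. Finally, $\delta_{L_j}=0$ because $H_1(\plr)$ is finite.

Lemma~\ref{lem:average} gives a connected monotone Lagrangian with $\chi=1+1-6=-4$. It contains a punctured~$\plr$, so it is not orientable. Since $\chi(K\#\Sigma_g)=-2g$, it is diffeomorphic to~$K\#\Sigma_2$.
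\end{proof}

\subsection{The surface~$K\#\Sigma_4$ in~$\drc\times\drc$}

In $\drc=\cc\cup\{\infty\}$, the great circles $E_0=\rr\cup\{\infty\}$ and $E_1=i\rr\cup\{\infty\}$ meet transversally at~$0$ and~$\infty$. Consider the two Lagrangian tori
$$L_0=E_0\times E_0,\qquad L_1=E_1\times E_1.$$

\begin{thm}
\label{thm:quadric}
Surgery on~$L_0\cup L_1$ yields a monotone Lagrangian~$K\#\Sigma_4$ in~$\drc\times\drc$.
\end{thm}

\begin{proof}
The rotation $z\mapsto1/z$ preserves each~$E_j$ and exchanges~$0$ and~$\infty$. Applying it to the two factors separately, we get a group $G\cong(\zz/2)^2$ that preserves each~$L_j$. The four transverse intersection points form a free orbit. The symplectomorphism $(z_1,z_2)\mapsto(-z_1,-z_2)$ preserves~$L_j$ and acts by~$-1$ on~$H_1(L_j)$, so~$\delta_{L_j}=0$ by~(b).

Lemma~\ref{lem:average} gives a connected monotone Lagrangian~$L$ with $\chi(L)=-8$. Suppose that it were orientable, with class $(m,n)\in H_2(\drc\times\drc)=\zz^2$. From $\int_L\omega=0$ we get $m+n=0$, so $L\cdot L=2mn\leq0$. But the normal bundle of a Lagrangian is its cotangent bundle, which gives $L\cdot L=-\chi(L)=8$. Hence~$L$ is not orientable, and it is diffeomorphic to~$K\#\Sigma_4$.
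\end{proof}

Theorems~\ref{thm:cp2} and~\ref{thm:quadric} together are Theorem~\ref{thm:main}.

\section{Construction of the Chekanov--Schlenk torus using the surgery along a circle}
\label{sec:circle}

\subsection{Tori over curves in a sphere}

Let~$r>0$ satisfy $\pi r^2=3$. We view~$\plc$ and $S=\drc$ as the symplectic quotients of the spheres of radius~$r$ in~$\cc^3$ and~$\cc^2$, so that~$S$ has area~$3$. On~$S$ we use the affine coordinate $\zeta=a/b$ of~$[a:b]$, and the Darboux coordinates~$z$ at~$\zeta=0$ and~$w$ at~$\zeta=\infty$ given by
$$z\longmapsto\big[z:\sqrt{r^2-|z|^2}\big],\qquad w\longmapsto\big[\sqrt{r^2-|w|^2}:w\big].$$
The coordinate~$z$ identifies the open hemisphere $H=\{\operatorname{Re}\zeta>0\}$ with the half-disc $\{|z|<r,\ \operatorname{Re}z>0\}$. The Chekanov--Schlenk torus is
$$\TetCS=\Big\{\Big[\tfrac{1}{\sqrt2}\,ze^{i\theta}:\tfrac{1}{\sqrt2}\,ze^{-i\theta}:\sqrt{r^2-|z|^2}\Big]\ \Big|\ z\in\gamma,\ \theta\in\cerc\Big\},$$
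where~$\gamma$ is an embedded loop in this half-disc enclosing area~$1$.

Define
$$\Phi\colon\cerc\times S\longrightarrow\plc,\qquad\Phi(\theta,[a:b])=[a\,e(\theta):b],$$
and put $L(C)=\Phi(\cerc\times C)$ for~$C\subset S$. By the computation made for~\eqref{eq:spin}, $\Phi^*\omega$ is the pull-back of the area form of~$S$. On~$\{\zeta\neq0\}$, the map~$\Phi$ identifies only~$(\theta,\zeta)$ with~$(\theta+\pi,-\zeta)$. In affine coordinates it is the map~\eqref{eq:spin}, so it embeds~$\cerc\times H$ as a hypersurface~$Y$ of~$\plc$.

\begin{lem}
\label{lem:lift}
If~$C\subset H$ is an embedded loop enclosing area~$1$, then~$L(C)$ is a Lagrangian torus Hamiltonian isotopic to~$\TetCS$.
\end{lem}

\begin{proof}
The unitary map
$$[z_0:z_1:z_2]\longmapsto\Big[\tfrac{1}{\sqrt2}(z_0+iz_1):\tfrac{1}{\sqrt2}(z_0-iz_1):z_2\Big]$$
takes~$L(\gamma)$ to~$\TetCS$, and it is Hamiltonian because~$U(3)$ is connected. It remains to move~$L(C)$ to~$L(\gamma)$.

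By a classical consequence of Moser's theorem, two embedded loops in an open disc that enclose the same area differ by a compactly supported Hamiltonian isotopy. Let $f_t\colon H\to\rr$ generate such an isotopy from~$C$ to~$\gamma$. Regard~$f_t$ as a compactly supported function on $Y\cong\cerc\times H$, and extend it to a smooth function~$F_t$ on~$\plc$. The space~$TY$ is the symplectic orthogonal of~$\partial_\theta$, and $dF_t(\partial_\theta)=0$. So the Hamiltonian vector field of~$F_t$ is tangent to~$Y$. Restricting its defining equation to~$Y$ shows that it projects to the Hamiltonian vector field of~$f_t$. As the fibres of~$Y\to H$ are compact, the flow of~$F_t$ preserves~$Y$ and covers the flow of~$f_t$. It therefore takes~$L(C)$ to~$L(\gamma)$.
\end{proof}

\subsection{Two copies of~$\plr$ meeting at a point and along a circle}

For $\frac\pi3<\alpha<\frac\pi2$, let $Q=\{|\arg|\leq\alpha\}\subset\cc$, whose sides span $d_0=e^{-i\alpha}\rr$ and $d_1=e^{i\alpha}\rr$. The lune $\Lambda=\{\zeta\in Q\}\cup\{\infty\}\subset S$ has area~$3\alpha/\pi$. We have $L(\partial\Lambda)=L_0\cup L_1$, where
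\begin{align*}
L_0&=\{[e^{-i\alpha}x_0:e^{-i\alpha}x_1:x_2]\mid x_j\in\rr\},\\
L_1&=\{[e^{i\alpha}x_0:e^{i\alpha}x_1:x_2]\mid x_j\in\rr\}.
\end{align*}
These are unitary images of~$\plr$. Their intersection consists of~$[0:0:1]$ and the circle $N=\{[e(\theta):0]\}$. The following statement implies Theorem~\ref{thm:torus}.

\begin{thm}
For~$\alpha>\frac\pi3$ close enough to~$\frac\pi3$, suitable surgeries on~$L_0\cup L_1$ at~$[0:0:1]$ and along~$N$ yield a torus Hamiltonian isotopic to~$\TetCS$.
\end{thm}

\begin{proof}
In each of the coordinates~$z$ and~$w$, the lune is given by the sector~$Q$. Round both of its corners with a rounding~$c$ that cuts off area $\frac12(3\alpha/\pi-1)$ from~$Q$. This area tends to~$0$ as $\alpha\to\frac\pi3$, so the changes can be confined to arbitrarily small discs. We obtain an embedded loop~$C\subset H$ enclosing area~$1$. By Lemma~\ref{lem:lift}, it suffices to show that passing from~$L(\partial\Lambda)$ to~$L(C)$ consists of the two surgeries. We do so in charts that do not depend on~$\alpha$.

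At~$[0:0:1]$, use the Darboux chart $v\mapsto[v:\sqrt{r^2-|v|^2}]$, where~$v\in\cc^2$ is small. In this chart and the coordinate~$z$, the map~$\Phi$ is~\eqref{eq:spin}. Hence~$L_j$ is the plane~$d_j\rr^2$ and~$L(C)$ is the handle~$h_c$, as in Section~\ref{sec:modelpoint}.

Near~$N$, for small~$y\in\rr$ and~$w\in\cc$, put
$$\Psi(\theta,y,w)=[x\,e(\theta)-iy\,e'(\theta):w],\qquad x=\sqrt{r^2-y^2-|w|^2}.$$
The vector in brackets has norm~$r$, and it pulls~$\lambda$ back to
$$xy\,d\theta+\tfrac12\operatorname{Im}(\bar w\,dw).$$
Near $y=w=0$ we may use~$p=xy$ as a coordinate instead of~$y$, and then $\Psi^*\omega=dp\wedge d\theta+\omega_0$. Moreover, $\Psi$ is unchanged when~$(\theta,w)$ is replaced by~$(\theta+\pi,-w)$. So~$\Psi$ defines a local symplectomorphism near the core circle of~$W$. It maps this circle bijectively onto~$N$, and is therefore an embedding on a neighbourhood of it.

A point of this chart lies in the image of~$\Phi$ exactly when $x\,e(\theta)-iy\,e'(\theta)$ is a complex multiple of a real vector, that is, when~$p=0$. There we have
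$$\Psi(\theta,0,w)=\Phi\big(\theta,\big[\sqrt{r^2-|w|^2}:w\big]\big).$$
Hence~$L_0\cup L_1$ is $\{p=0,\ w\in d_0\cup d_1\}$ and~$L(C)$ is $\{p=0,\ w\in c\cup(-c)\}$, as in Section~\ref{sec:modelcircle}.

Outside the two small discs, $C$ coincides with~$\partial\Lambda$. So~$L(C)$ coincides with~$L_0\cup L_1$ outside compact subsets of the two charts, which completes the proof.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AG}
M.~Abreu and A.~Gadbled, \emph{Toric constructions of monotone Lagrangian submanifolds in $\plc$ and $\drc\times\drc$}, arXiv:1411.6564.

\bibitem{CS}
Yu.~Chekanov and F.~Schlenk, \emph{Notes on monotone Lagrangian twist tori}, Electron. Res. Announc. Math. Sci. \textbf{17} (2010), 104--121.

\bibitem{CG}
K.~Cieliebak and E.~Goldstein, \emph{A note on mean curvature, Maslov class and symplectic area of Lagrangian immersions}, J. Symplectic Geom. \textbf{2} (2004), 261--266, arXiv:math/0310046.

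\bibitem{DRE}
G.~Dimitroglou Rizell and J.~D.~Evans, \emph{Lagrangian surplusection phenomena}, SIGMA \textbf{20} (2024), 109, arXiv:2408.14883.

\bibitem{Gad}
A.~Gadbled, \emph{On exotic monotone Lagrangian tori in $\plc$ and $S^2\times S^2$}, J. Symplectic Geom. \textbf{11} (2013), 343--361.

\bibitem{Kea1}
A.~Keating, \emph{Lagrangian tori in four-dimensional Milnor fibres}, arXiv:1405.0744.

\bibitem{Kea2}
A.~Keating, \emph{Families of monotone Lagrangians in Brieskorn--Pham hypersurfaces}, arXiv:2002.00286.

\bibitem{MW}
C.~Y.~Mak and W.~Wu, \emph{Dehn twists exact sequences through Lagrangian cobordism}, arXiv:1509.08028.

\bibitem{Pol}
L.~Polterovich, \emph{The surgery of Lagrange submanifolds}, Geom. Funct. Anal. \textbf{1} (1991), 198--210.

\end{thebibliography}

\end{document}
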